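\documentclass[reqno, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremknown}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Almost complex embeddings and antiflips]{Almost complex embeddings of rational homology balls and antiflips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a plumbing of $2$-spheres along a tree, where a sphere with $d$ neighbors has self-intersection at most $-\max(2,d)$. Consider a smooth embedding of disjoint rational homology balls $B_{p,q}$ in $V$ which respects the almost complex structures up to homotopy. We prove that it is homologically equivalent to an embedding obtained by antiflips from a smooth family of complex surfaces. Nothing is assumed about the rational blow-up, and the embedding need not be symplectic. An analogous result holds in every Milnor fiber of a cyclic quotient singularity. Since antiflips always give almost complex embeddings, this characterizes by differential topology the balls that the semi-stable minimal model program can produce. We obtain a finite criterion for existence, the complete list for disk bundles over the sphere, and an unconditional result for $B_{2,1}$. The main tool is Donaldson's diagonalization theorem.
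\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For coprime integers $0<q<p$, let $B_{p,q}$ be the Milnor fiber of the $\Q$-Gorenstein smoothing of the Wahl singularity $\frac{1}{p^2}(1,pq-1)$. It is a rational homology ball with boundary $L(p^2,pq-1)$. This lens space also bounds the minimal resolution $C_{p,q}$, which is a neighborhood of a linear chain of $2$-spheres. Replacing an embedded $B_{p,q}$ by $C_{p,q}$ is called \emph{rational blow-up}. All embeddings in this paper preserve orientation.

It is hard to decide which $B_{p,q}$ lie in a given $4$-manifold, even in the disk bundle $V_{-b}$ over $S^2$ with Euler number $-b$. The first examples were found by Kirby calculus.

\begin{theoremknown}[{Khodorovskiy~\cite{Kho}}]
The ball $B_{b-1,1}$ embeds in $V_{-b}$ for $b\ge 3$, and $B_{p,1}$ embeds in $V_{-4}$ for every odd $p>1$.
\end{theoremknown}

H.~Park, Shin and Urz\'ua~\cite{PSU} explained these examples, and found infinitely many more, using antiflips in the semi-stable minimal model program (MMP) for $3$-folds. They also proved a partial converse. An embedding in a plumbing $V$ is \emph{plainly simple} if its rational blow-up is an ordinary blow-up of $V$, and the spheres of $C_{p,q}$ are proper transforms of spheres of the plumbing or of exceptional spheres.

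\begin{theoremknown}[{PSU~\cite[Theorem~1.1]{PSU}}]
In the minimal resolution of a cyclic quotient singularity, plainly simple embeddings of $B_{p,q}$ are obtained by antiflips from a trivial family.
\end{theoremknown}

This hypothesis says in effect that the rational blow-up is already algebraic, and it leaves out some embeddings that do come from antiflips (Example~\ref{ex:33}). One would like to recognize the output of the MMP by a condition on the embedding alone. There is an evident necessary one.

\begin{definition}\label{def:ac}
Let $(M,J)$ be an almost complex $4$-manifold and let $B=B_{p_1,q_1}\sqcup\dots\sqcup B_{p_r,q_r}$. A smooth embedding of $B$ in the interior of $M$ is \emph{almost complex} if, on each ball, $J$ is homotopic to the complex structure of the Milnor fiber or to its conjugate.
\end{definition}

For odd $p$ this only asks that $c_1(M)$ restrict to $\pm c_1(B_{p,q})$ in $H^2(B_{p,q})\cong\Z/p$. For $p=2$ it always holds. Symplectic and holomorphic embeddings are almost complex. Conversely, by Gompf~\cite{Gompf}, an almost complex embedding in a complex surface is isotopic to one whose interior is a Stein open subset.

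In this paper we show that the condition is also sufficient, at the level of homology. Two almost complex embeddings of $B$ are \emph{homologically equivalent} if there is an isometry between the second homology groups of their rational blow-ups which matches the spheres of the chains and the canonical classes.

\begin{theorem}[Theorem~\ref{thm:tree} for details]\label{main:tree}
Let $V$ be the plumbing of $2$-spheres $E_v$ along a tree $\Gamma$, with $E_v^2=-b_v$ and $b_v\ge\max(2,\operatorname{val}(v))$. Give $V$ the almost complex structure of a resolution. Then every almost complex embedding of $B$ in $V$ is homologically equivalent to one obtained by finitely many antiflips from a smooth family of complex surfaces diffeomorphic to $V$.
\end{theorem}

These trees are the minimal resolution graphs of the rational singularities with reduced fundamental cycle, and they include all negative linear chains. Thus $B$ has an almost complex embedding in $V$ if and only if the MMP produces one. In particular the MMP produces every $B$ that embeds holomorphically or symplectically. We also treat non-simple embeddings.

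\begin{theorem}[Theorem~\ref{thm:milnor} for details]\label{main:milnor}
Let $M$ be any Milnor fiber of a cyclic quotient surface singularity. Every almost complex embedding of $B$ in $M$ is homologically equivalent to one obtained by finitely many antiflips from a $\Q$-Gorenstein smoothing of a surface with Wahl singularities whose canonical class is nef on compact curves.
\end{theorem}

Theorem~\ref{main:tree} reduces the existence problem to a finite computation (Corollary~\ref{cor:finite}). For one sphere, the Mori sequence found in PSU~\cite{PSU} is the whole answer.

\begin{corollary}[Corollary~\ref{cor:disk}]
The balls with an almost complex embedding in $V_{-b}$, $b\ge2$, are those of the Mori sequence of a $(-b)$-curve. At most two embed disjointly, and then they are consecutive.
\end{corollary}

\begin{corollary}[Corollary~\ref{cor:rp2}]
A plumbing $V$ as in Theorem~\ref{main:tree} contains a smoothly embedded $B_{2,1}$ if and only if $b_v=3$ for some $v$.
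\end{corollary}

Theorem~\ref{main:tree} fails without the almost complex condition, and it fails if $b_v=1$ is allowed (Examples~\ref{ex:A3} and~\ref{ex:blowup}). We do not classify embeddings up to smooth isotopy, nor the embeddings that are not almost complex.

The closest earlier results concern $\CP^2$. Evans--Smith~\cite{ES} proved with pseudoholomorphic curves that the balls which embed symplectically in $\CP^2$ are those given by the degenerations of Hacking--Prokhorov~\cite{HP}. Owens~\cite{Owens} found further smooth embeddings. Lisca--Parma~\cite{LiP} studied almost complex embeddings in $\CP^2$ and showed that certain families of non-symplectic examples have none. Our theorems give the passage from almost complex to algebraic for plumbings and Milnor fibers; they do not apply to $\CP^2$. For the symplectic geometry of antiflips see Evans--Urz\'ua~\cite{EU}, and for their braid relations see Tevelev--Urz\'ua~\cite{TU}.

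Combining Donaldson's theorem with the adjunction formula is an idea of Stipsicz--Szab\'o--Wahl~\cite{SSW}, who used it to restrict rational homology disk smoothings. Donaldson's theorem and the canonical spin$^c$ structure are also combined in Jo--Park--Park~\cite{JPP}. We use the curvettas and the Scott deformation of de Jong--van Straten~\cite{dJvS}, and the compactifications of Lisca~\cite{Lisca} and PPSU~\cite{PPSU}. The main new step is Proposition~\ref{prop:order}. It excludes by a lattice argument the configurations that, for symplectic embeddings, would be excluded by positivity of area.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on rational blow-ups and the MMP, and places our plumbings inside blown-up planes. In Section~\ref{sec:lattice} we determine the homology classes of the spheres in the rational blow-up. In Section~\ref{sec:mmp} we realize these classes by algebraic curves, run the MMP, and prove Theorem~\ref{main:tree}. Theorem~\ref{main:milnor} is proved in Section~\ref{sec:milnor}. Section~\ref{sec:applications} contains the corollaries and examples.

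\section{Preliminaries}\label{sec:prelim}

\subsection{Rational blow-ups}

Write $B_i=B_{p_i,q_i}$, $L_i=\partial B_i$ and $C=\bigsqcup C_{p_i,q_i}$. Let $n$ be the total number of spheres in $C$. We use the following standard facts.

The map $\pi_1(L_i)=\Z/p_i^2\to\pi_1(B_i)=\Z/p_i$ is onto, and $H^2(B_i)$ maps isomorphically onto the subgroup of order $p_i$ of $H^2(L_i)$. The numerical canonical cycle of $C$ has square $-n$, and its coefficients lie in the open interval $(-1,0)$. The Milnor fiber and the resolution induce the same spin$^c$ structure on $L_i$.

Since $B_i$ retracts onto a $2$-complex, homotopy classes of almost complex structures on it are the same as spin$^c$ structures. Complex conjugation acts on $B_i$, so we may always assume the first alternative in Definition~\ref{def:ac}. The spin$^c$ structures of $M\setminus B$ and $C$ then glue. This gives the rational blow-up $W$ a \emph{canonical class} $K_W$, with $K_W\cdot x+x^2=-2$ for every sphere $x$ of $C$.

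\begin{lemma}\label{lem:blowup}
Let $\ov Z$ be a closed $4$-manifold containing $B$, with rational blow-up $\ov W$. Let $\Lambda=\bigoplus\Lambda_i\subset H_2(\ov W)$ be the lattice of the chains, and let $\pi$ be the orthogonal projection onto $\Lambda^\perp\otimes\Q=H_2(\ov Z;\Q)$.
\begin{enumerate}
\item If $\ov Z$ is simply connected, then so is $\ov W$, and $\Lambda$ is primitive.
\item Let $x_i\in\Lambda_i\otimes\Q$ denote the orthogonal projection of $x\in H_2(\ov W)$. Then
\begin{equation}\label{eq:lattice}
H_2(\ov Z)/\mathrm{torsion}=\{\pi(x) : p_ix_i\in\Lambda_i\text{ for all }i\}.
\end{equation}
In particular, integral classes orthogonal to $\Lambda$ are integral in $\ov Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the closure of $\ov Z\setminus B$.

(1) By van Kampen's theorem $\pi_1(\ov W)$ is a quotient of $\pi_1(\ov Z)$. By Mayer--Vietoris, $\bigoplus H_1(L_i)$ surjects onto $H_1(U)\oplus\bigoplus H_1(B_i)$. Modulo any prime, $H_1(L_i)$ and $H_1(B_i)$ have the same dimension. Hence $H_1(U)=0$. So $H_2(\ov W)/\Lambda$ embeds in the torsion-free group $H_2(\ov W,C)\cong H^2(U)$.

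(2) Every class in $H^2(U)$ extends over $C$. It extends over $B_i$ if and only if its restriction to $H^2(L_i)=\Lambda_i^*/\Lambda_i$ is killed by $p_i$.
\end{proof}

\subsection{The semi-stable MMP}

We follow the terminology of PSU~\cite[Section~2]{PSU}.

\begin{proposition}[{HTU~\cite[Section~5]{HTU}, Urz\'ua~\cite[Section~2]{Urz}}]\label{prop:mmp}
Let $\mathcal X\to\D$ be a projective $\Q$-Gorenstein smoothing of a rational surface $X$ with only Wahl singularities. Let $G\subset X$ be an irreducible curve with $G^2<0$ and $K_X\cdot G<0$. Then $G$ defines an extremal neighborhood, which is of type mk1A or mk2A if $G$ meets the singular locus. One of the following holds.
\begin{enumerate}
\item The contraction is divisorial, and it blows down a $(-1)$-curve in each nearby fiber.
\item The contraction has a flip. This is a projective $\Q$-Gorenstein smoothing with the same nearby fibers. Its central fiber has only Wahl singularities, and is obtained by contracting $G$ and taking an extremal P-resolution.
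\end{enumerate}
There is no infinite sequence of flips.
\end{proposition}

\begin{definition}\label{def:antiflips}
An embedding of $B$ in $M$ \emph{comes from antiflips} if there are the following data.
\begin{enumerate}
\item A projective $\Q$-Gorenstein smoothing $\ov{\mathcal X}\to\D$ of a surface $\ov X$ whose singularities are the Wahl singularities of $B$, and a compact domain $X\subset\ov X$ containing them in its interior.
\item A finite sequence of flips of curves inside $X$, after which $X$ becomes a surface $X^+$ whose canonical class is nef on compact curves.
\item A diffeomorphism from the nearby fiber $X_t$ of $X$ to $M$, under which the embedding is the inclusion of the Milnor fibers of the singularities.
\end{enumerate}
\end{definition}

\subsection{Anchored domains}

Let $\ov Z\to\CP^2$ be a composition of $m$ blow-ups away from a line $\ell$. Let $\epsilon_1,\dots,\epsilon_m$ be the total exceptional classes, so that $K_{\ov Z}=-3\ell+\sum\epsilon_j$. For a set $P$ of indices we put $\epsilon_P=\sum_{j\in P}\epsilon_j$, and similarly for other bases.

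\begin{definition}
Let $M\subset\ov Z\setminus\ell$ be a compact domain bounded by a rational homology sphere, and let $R$ be the closure of its complement. We say that $M$ is \emph{anchored} by the classes $\gamma_i=-\epsilon_{P_i}$, $1\le i\le k$, if $H_1(R)=0$, the group $H_2(R)$ is generated by $\ell$ and the $\gamma_i$, and $P_1\cup\dots\cup P_k=\{1,\dots,m\}$.
\end{definition}

By duality, $H_2(M)$ is the orthogonal complement of $\ell,\gamma_1,\dots,\gamma_k$. The same holds for a rational blow-up of $M$. The classes of square $-1$ in $\ell^\perp$ are the $\pm\epsilon_j$, so the last condition gives:
\begin{equation}\label{eq:minimal}
\text{no class of square $-1$ in $H_2(\ov Z)$ is orthogonal to $\ell$ and to all the $\gamma_i$.}
\end{equation}

\subsection{Plumbings and their deformations}\label{sub:trees}

Let $\Gamma$ be as in Theorem~\ref{main:tree}. Choose a root $o$ of valence at most one. Attach new leaves so that every $v\in\Gamma$ has exactly $b_v-1$ children, and call the resulting rooted tree $\widehat\Gamma$. Its leaves are the new vertices. Let $m$ be its number of vertices.

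For a leaf $i$, let $P_i$ be the set of vertices on the path from $o$ to $i$. For a vertex $j$, put $S_j=\{i : j\in P_i\}$, and write $j^-$ for the parent of $j$.

Fix numbers $c_j\in\C$, distinct for distinct children of the same vertex. Let $(x,y)$ be coordinates on $\C^2=\CP^2\setminus\ell$. For $s=(s_j)\in\C^m$ near $0$, put $y_{o^-}=y$ and
\begin{equation*}
y_j=\frac{y_{j^-}-c_j}{x-s_j}.
\end{equation*}
Blow up, parents before children, the point $(s_j,c_j)$ of the chart $(x,y_{j^-})$. Then $(x,y_j)$ is a chart of the blow-up, in which the new exceptional curve is $x=s_j$. For small $s$, the blow-ups belonging to incomparable vertices take place in disjoint regions. We obtain a smooth projective family $\ov Z(s)$.

The map from the chart $(x,y_j)$ to the chart $(x,y_{j^-})$ is an isomorphism away from $x=s_j$. This gives the following.

\begin{lemma}\label{lem:family}
The center of the blow-up $j$ lies on the strict transform of the exceptional curve of $u$ if and only if $u$ is the nearest proper ancestor of $j$ with $s_u=s_j$.
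\end{lemma}

In $\ov Z=\ov Z(0)$ the exceptional curves therefore have classes $E_v=\epsilon_v-\sum_{j^-=v}\epsilon_j$ for $v\in\Gamma$, and $\epsilon_i$ for the leaves $i$. A regular neighborhood of $\bigcup E_v$ is the plumbing $V$.

The $E_v$ are part of a basis of $H_2(\ov Z)$, so the complement of $V$ has $H_1=0$. The classes $\gamma_i=-\epsilon_{P_i}$ are orthogonal to the $E_v$, and $\gamma_i\cdot\epsilon_{i'}=\delta_{ii'}$ for leaves $i,i'$. Hence $V$ is anchored by the $\gamma_i$. These are the classes of the curvettas of \cite{dJvS}.

By Ehresmann's theorem, $V$ deforms to domains $V(s)\subset\ov Z(s)$ diffeomorphic to $V$.

\begin{lemma}\label{lem:inside}
Fix $s$. For sufficiently small $\lambda$, every exceptional curve of $\ov Z(\lambda s)$ that is orthogonal to all the $\gamma_i$ lies in the interior of $V(\lambda s)$.
\end{lemma}

\begin{proof}
As $\lambda\to0$ the curve converges to an effective exceptional cycle on $\ov Z(0)$ in the same class. The coefficient of the leaf curve $\epsilon_i$ in this cycle is its product with $\gamma_i$, which is zero. So the cycle is supported on $\bigcup E_v$.
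\end{proof}

\section{Almost complex embeddings and lattices}\label{sec:lattice}

In this section $M\subset\ov Z$ is anchored by $\gamma_1,\dots,\gamma_k$, and $B$ is embedded in $M$ in an almost complex way. Let $\ov W$ be the rational blow-up of $\ov Z$, let $K$ be its canonical class, and put $N=m+n$. We write $\mathcal C$ for the set of classes of the spheres of $C$. The classes $\ell$ and $\gamma_i$ are represented outside $M$, so they are also classes in $\ov W$, orthogonal to $\mathcal C$.

\begin{lemma}\label{lem:diagonal}
The lattice $H_2(\ov W)$ has an orthogonal basis $\ell,e_1,\dots,e_N$ with $e_j^2=-1$ and $K=-3\ell+\sum e_j$. In this basis:
\begin{enumerate}
\item $\gamma_i=-e_{P'_i}$ for sets $P'_i$ with $|P_i'\cap P_j'|=|P_i\cap P_j|$ for all $i,j$;
\item every $x\in\mathcal C$ equals $e_h-e_I$ or $-2e_h-e_I$, where $h\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
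Replace a neighborhood of the $(+1)$-sphere $\ell\subset\ov W$ by a $4$-ball. The result is a closed, simply connected, negative definite smooth manifold with $b_2=N$. By Donaldson~\cite{Don}, its form is diagonal.

Write $K=-3\ell+\sum\kappa_je_j$. The $\kappa_j$ are odd because $K$ is characteristic. Since $K^2=K_{\ov Z}^2-n=9-N$, they are all $\pm1$, and we choose signs so that $\kappa_j=1$.

For $x=\sum x_je_j$ we have $-x^2-K\cdot x=\sum x_j(x_j+1)$, a sum of non-negative even integers. This sum is $0$ for $x=\gamma_i$ and $2$ for $x\in\mathcal C$. Both assertions follow.
\end{proof}

For $x=e_h-e_I$ we call $h$ the \emph{head} of $x$, and the elements of $I$ its \emph{tails}. Two classes with the same head have negative product. So distinct members of $\mathcal C$ have distinct heads.

The curves on a blow-up of a smooth surface have the form $e_h-e_I$, where the points of $I$ are blown up after $h$. There are two ways in which $\mathcal C$ could fail to look like this. It could contain a class $-2e_h-e_I$. Or it could contain a cycle of classes in which the head of each is a tail of the previous one. We show that neither happens.

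\begin{proposition}\label{prop:order}
The indices can be ordered so that every $x\in\mathcal C$ has the form $e_h-e_I$, with $h$ smaller than every element of $I$.
\end{proposition}

\begin{proof}
Call a combination $D=\sum_{x\in\mathcal C}n_xx$ with real $n_x\ge0$ \emph{bad} if none of its coordinates in the basis $e_j$ is positive. A class $-2e_h-e_I$ is bad, and so is the sum of the classes in a cycle. It therefore suffices to show that there is no nonzero bad combination.

Suppose there is one. A sum of bad combinations is bad. So we may choose a bad $D\neq0$ for which both sets
\begin{equation*}
T=\{x\in\mathcal C : n_x>0\},\qquad J_0=\{j : \text{the $j$-th coordinate of $D$ is negative}\}
\end{equation*}
contain the corresponding sets of every other bad combination. Let $J$ be the set of indices occurring in the members of $T$. At $j\in J\setminus J_0$ the contributions to $D$ cancel. So such a $j$ is the head of a member of $T$, and it has a negative coefficient in some member of $T$.

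We will produce a class contradicting \eqref{eq:minimal}. Put $\mathcal Y=(\mathcal C\setminus T)\cup\{\gamma_1,\dots,\gamma_k\}$.

\smallskip
\emph{Step 1. Every $y\in\mathcal Y$ is orthogonal to $T$, and its component in the span of $\{e_j\}_{j\in J}$ is $-e_{H(y)}$ for a set $H(y)\subset J\setminus J_0$.}

Let $y\in\mathcal C\setminus T$. It is not bad, so it has a head. The head is not in $J_0$, since otherwise $D+\eta y$ would be bad for small $\eta>0$. It is not in $J\setminus J_0$, because heads are distinct.

Thus for every $y\in\mathcal Y$ the coordinates in $J$ are $0$ or $-1$. It follows that $y\cdot D\le0$, with equality only if no index of $J_0$ occurs in $y$. On the other hand $y\cdot x\ge0$ for all $x\in T$. So all these products vanish, which proves the claim. In particular, $T$ is a union of whole chains.

\smallskip
\emph{Step 2. Let $H=\bigcup_{y\in\mathcal Y}H(y)$. Then $e_H$ is orthogonal to $T$.}

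By Step~1, the vector $u=\sum_ye_{H(y)}=\sum u_je_j$ is orthogonal to $T$, and $u_j>0$ exactly for $j\in H$. Hence no index of $H$ occurs in a member of $T$ of the form $-2e_h-e_I$. For a member $e_h-e_I$ of $T$ we have
\begin{equation}\label{eq:flow}
u_h=\sum_{j\in I}u_j .
\end{equation}
So such a member has its head in $H$ if and only if it has a tail in $H$.

Each $j\in H$ is the head of exactly one member of $T$, and it is a tail of $t_j\ge1$ members. Summing \eqref{eq:flow} over $h\in H$ gives $\sum_{j\in H}u_j=\sum_{j\in H}t_ju_j$. So all $t_j=1$. The $|H|$ members with head in $H$ thus have $|H|$ tails in $H$ altogether, and each has at least one. Each therefore has exactly one, which proves the claim.

\smallskip
\emph{Step 3. The contradiction.}

Let $\ov W_1$ be the rational blow-up of $\ov Z$ along only those balls whose chains are not in $T$. Then $\ov W$ is a rational blow-up of $\ov W_1$. Let $\pi$ be the orthogonal projection onto $T^\perp=H_2(\ov W_1;\Q)$. Lemma~\ref{lem:diagonal} also applies to $\ov W_1$, whose canonical class is $\pi(K)$.

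By Lemma~\ref{lem:blowup}(2), the $e_j$ with $j\notin J$ are integral classes of $\ov W_1$. They have square $-1$ and canonical degree $-1$, so they belong to its diagonal basis. Let $f_1,\dots,f_a$ be the remaining basis vectors other than $\ell$. They span $T^\perp$ in the rational span of $\{e_j\}_{j\in J}$, and
\begin{equation*}
f_1+\dots+f_a=\pi(e_J).
\end{equation*}

Suppose $H'\subset J$ and $e_{H'}$ is orthogonal to $T$. Then $e_{H'}$ is an integral combination of the $f$'s. Since $e_{H'}^2=K\cdot e_{H'}$, its coefficients are $0$ or $1$. This applies to $H$, to each $H(y)$, and to each $H\setminus H(y)$.

If every $f$ occurred in $e_H$, then $\pi(e_J-e_H)=0$. By primitivity of $\Lambda$, the class $e_J-e_H$ would be an integral combination of $T$. It has the same products with $T$ as $K$ has, so it would be the numerical canonical cycle of the chains in $T$. But that cycle is not integral.

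So some $f\in\{f_1,\dots,f_a\}$ does not occur in $e_H$. As $e_H=e_{H(y)}+e_{H\setminus H(y)}$, it does not occur in any $e_{H(y)}$. Hence $f$ is orthogonal to all of $\mathcal Y$. Being orthogonal to the chains in $\ov W_1$, it is an integral class of $\ov Z$. It has square $-1$ and is orthogonal to $\ell$ and to all the $\gamma_i$. This contradicts \eqref{eq:minimal}.
\end{proof}

\section{Almost complex embeddings and MMP}\label{sec:mmp}

\subsection{Algebraic models}

An \emph{ordered configuration} is a set $\mathcal D$ of classes in the span of $\ell,e_1,\dots,e_N$ with the following properties. Distinct members have non-negative product. At most one member has the form $\ell-e_I$. Every other member has the form $e_h-e_I$, with $h$ smaller than every element of $I$.

A \emph{realization} of $\mathcal D$ is a blow-up of $\CP^2$ in $N$ points away from $\ell$, with total exceptional classes $e_j$, in which each member of $\mathcal D$ is an irreducible curve and every other exceptional curve is a $(-1)$-curve.

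The \emph{truncation} of $\mathcal D$ at $N'\le N$ is obtained by deleting the coordinates after $N'$ and discarding the classes that become zero. It is again an ordered configuration, since deleting a common tail increases a product.

\begin{lemma}\label{lem:realize}
Every ordered configuration has a realization. Moreover, any realization of a truncation extends to one.
\end{lemma}

\begin{proof}
For $N=0$ take $\CP^2$, with a second line if required. It remains to extend from $N-1$ to $N$.

In a realization of the truncation, the exceptional curves and the second line form a normal crossing divisor whose dual graph is a forest. Consider the curves whose classes in $\mathcal D$ have $N$ as a tail. Any two of them have positive product after truncation, so they meet. Hence there are at most two. Blow up their common point if there are two, a general point of the curve if there is one, and a general point of the surface if there is none.
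\end{proof}

Keep the notation of Section~\ref{sec:lattice}. By Proposition~\ref{prop:order}, $\mathcal C$ is an ordered configuration. Let $\ov W'$ be a realization. Let $\ov W'\to\ov X$ contract the chains, and let $\ov X\to\ov Y$ contract all remaining exceptional curves that are orthogonal to all the $\gamma_i$. Both surfaces are projective with rational singularities, by Artin~\cite{Artin}. The singularities of $\ov X$ are the Wahl singularities of $B$.

\begin{proposition}\label{prop:flips}
The surface $\ov X$ has a projective $\Q$-Gorenstein smoothing $\ov{\mathcal X}\to\D$. There is an isometry $H_2(\ov X_t)/\mathrm{torsion}\cong H_2(\ov Z)$ preserving $\ell$, the $\gamma_i$ and the canonical class. For any such smoothing, finitely many flips of curves over $\ov Y$ lead to a central fiber $\ov X^+$ with only Wahl singularities and with $K_{\ov X^+}$ nef over $\ov Y$.
\end{proposition}

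\begin{proof}
The group $H^2(\ov X,T_{\ov X})$ is dual to $\operatorname{Hom}(T_{\ov X},\omega_{\ov X})$. An element of the latter restricts to a section of $\Omega^1_{\CP^2}(-3)$ outside finitely many points, so it vanishes. Hence there are no local-to-global obstructions and the smoothing exists; see \cite[Section~3]{HP}. It is projective since $H^2(\ov X,\mathcal O_{\ov X})=0$.

The fiber $\ov X_t$ is the rational blow-down of $\ov W'$. The pairs $(H_2(\ov W'),\mathcal C)$ and $(H_2(\ov W),\mathcal C)$ are the same, so \eqref{eq:lattice} gives the isometry.

Now apply Proposition~\ref{prop:mmp} repeatedly to $K$-negative curves that are contracted in $\ov Y$. After a flip the central fiber still maps to $\ov Y$. The classes $\ell$ and $\gamma_i$ are represented outside a neighborhood of the curves over $\ov Y$. So a divisorial contraction would give a $(-1)$-curve in $\ov X_t$ orthogonal to them, contrary to \eqref{eq:minimal}. Thus only flips occur, and they terminate.
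\end{proof}

\subsection{Plumbings along trees}

From now on in this section, $M=V$ with the anchoring of Section~\ref{sub:trees}. Call an index \emph{anchored} if it lies in $\bigcup P_i'$, and \emph{free} otherwise. Let $m'$ be the number of anchored indices.

\begin{lemma}\label{lem:count}
We have $m'\le m$. If $m'=m$, then the anchored indices can be identified with the vertices of $\widehat\Gamma$ in such a way that $P_i'=P_i$ for all $i$.
\end{lemma}

\begin{proof}
For $i>1$, choose $i^*<i$ for which $|P_i\cap P_{i^*}|$ is maximal. The $P_j$ are paths starting at the root, so
\begin{equation*}
P_i\cap(P_1\cup\dots\cup P_{i-1})=P_i\cap P_{i^*}.
\end{equation*}
The set $Q=P_i'\cap P'_{i^*}$ has the same size as this one. So $P_i'$ adds at most as many new indices as $P_i$ does, and $m'\le m$.

Suppose $m'=m$. Then $P_i'\cap(P'_1\cup\dots\cup P'_{i-1})=Q$ for every $i$. Assume by induction that $P_j'=P_j$ for $j<i$. For such $j$,
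\begin{equation*}
|Q\cap P_j|=|P_i\cap P_j|=\min(|Q|,|P_{i^*}\cap P_j|).
\end{equation*}
So $Q$ contains, or is contained in, each of the initial segments $P_{i^*}\cap P_j$ of the path $P_{i^*}$. After permuting indices that lie in exactly the same sets among $P_1,\dots,P_{i-1}$, the set $Q$ is itself an initial segment. Then $Q=P_i\cap P_{i^*}$. The other elements of $P_i'$ are new, and we identify them with the new elements of $P_i$.
\end{proof}

For $x=e_h-e_I\in\mathcal C$, the equation $x\cdot\gamma_i=0$ says that
\begin{equation}\label{eq:partition}
|I\cap P_i'|=1\ \text{ if } h\in P_i',\qquad |I\cap P_i'|=0\ \text{ if } h\notin P_i'.
\end{equation}
In particular, a class with a free head has only free tails. We may therefore list the anchored indices first in Proposition~\ref{prop:order}. Let $\ov W'\to\ov W_0$ be the blow-down of the free indices. Thus $\ov W_0$ realizes the truncation of $\mathcal C$ at $m'$.

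\begin{lemma}\label{lem:smooth}
We have $m'=m$. For any realization $\ov W'$, the surface $\ov X^+$ is $\ov W_0$; in particular it is smooth.
\end{lemma}

\begin{proof}
The exceptional curves of the free indices are orthogonal to the $\gamma_i$, so $\ov W_0$ is a resolution of $\ov Y$. An exceptional $(-1)$-curve of $\ov W_0$ has class $e_j$ with $j$ anchored, so it is not contracted in $\ov Y$. Hence $\ov W_0$ is the minimal resolution of $\ov Y$.

Let $\alpha\colon\ov W^+\to\ov X^+$ be the minimal resolution, and let $\beta\colon\ov W^+\to\ov W_0$ be the induced morphism. Put $D_1=\alpha^*K_{\ov X^+}$ and $D_0=\beta^*K_{\ov W_0}$. Both are nef over $\ov Y$. The $\Q$-divisor
\begin{equation*}
\Theta=D_1-D_0=(D_1-K_{\ov W^+})+(K_{\ov W^+}-D_0)
\end{equation*}
is a sum of two effective divisors that are exceptional over $\ov Y$.

Flips do not change the nearby fibers, so $D_1^2=K_{\ov X_t}^2=9-m$. Also $D_0^2=9-m'$. Therefore
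\begin{equation*}
m'-m=\Theta\cdot(D_1+D_0)\ge0 .
\end{equation*}
By Lemma~\ref{lem:count}, equality holds. Then $\Theta\cdot D_1=\Theta\cdot D_0=0$, so $\Theta^2=0$, and $\Theta=0$ by negative definiteness. Both summands of $\Theta$ vanish, so $\alpha$ and $\beta$ are isomorphisms.
\end{proof}

It remains to choose the realization so that all of this takes place inside a copy of $V$.

\begin{lemma}\label{lem:special}
The truncation of $\mathcal C$ at $m$ is realized by $\ov Z(s)$, compatibly with the $\gamma_i$, for $s$ on a punctured ray through $0$.
\end{lemma}

\begin{proof}
Identify the anchored indices with the vertices of $\widehat\Gamma$ by Lemmas~\ref{lem:count} and~\ref{lem:smooth}. Draw an arrow $h\to j$ when the truncated class with head $h$ has $j$ as a tail. By \eqref{eq:partition}, if $h$ is a head then the sets $S_j$ with $h\to j$ form a partition of $S_h$.

Vertices with the same set $S_j$ form a path in $\widehat\Gamma$, and we are free to permute them. Arrange them along this path in the order of Proposition~\ref{prop:order}. Then every arrow goes from a vertex to one of its descendants.

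At most one arrow ends at a given $j$. Indeed, suppose $h\to j$ and $h'\to j$ with $h\ne h'$. The two classes share a tail and have non-negative product, so one head is a tail of the other class, say $h\to h'$. Then $S_{h'}$ and $S_j$ are two parts of a partition, although $S_j\subset S_{h'}$. This is impossible.

So the arrows form a forest. By the partition property, two vertices in the same tree of this forest either are joined by a directed path or have disjoint sets $S$.

Choose $s$ constant on each tree of the forest, with different values on different trees. Let $u$ be a proper ancestor of $j$ in $\widehat\Gamma$ with $s_u=s_j$. Since $S_j\subset S_u$, there is a directed path from $u$ to $j$. Hence the nearest such $u$ is exactly the vertex with $u\to j$. Lemma~\ref{lem:family} now shows that the exceptional curves of $\ov Z(s)$ have the required classes.
\end{proof}

\begin{theorem}\label{thm:tree}
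Let $V$ be as in Theorem~\ref{main:tree}. Every almost complex embedding of $B$ in $V$ is homologically equivalent to an embedding that comes from antiflips, with $X^+$ smooth. One can take for $X^+$ an arbitrarily small deformation of the minimal resolution of a singularity with dual graph $\Gamma$. Conversely, every embedding that comes from antiflips applied to a smooth family of deformations of $V$ is almost complex.
\end{theorem}

\begin{proof}
Take $\ov W_0=\ov Z(s)$ as in Lemma~\ref{lem:special}, with $s$ so small that Lemma~\ref{lem:inside} applies. Extend it to a realization $\ov W'$ by Lemma~\ref{lem:realize}. Each further center either lies on a curve of $\mathcal C$, and hence over $V(s)$, or is a general point, which we choose over the interior of $V(s)$.

Let $W'\subset\ov W'$ be the preimage of $V(s)$, and let $X\subset\ov X$ be its image. All curves contracted in $\ov Y$ lie in the interior of $X$. By Proposition~\ref{prop:flips} and Lemma~\ref{lem:smooth}, a sequence of flips inside $X$ turns a $\Q$-Gorenstein smoothing of $\ov X$ into a smooth family with central fiber $\ov Z(s)$. The domain $X$ becomes $X^+=V(s)$.

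Flips do not change the nearby fibers. So $X_t$ is diffeomorphic to $V(s)$, and hence to $V$, by a diffeomorphism that respects the homotopy class of the complex structure. The Milnor fibers of the singular points of $X$ give an embedding of $B$ in $X_t$ with rational blow-up $W'$.

Let $W$ be the rational blow-up of the given embedding. Both $H_2(W)$ and $H_2(W')$ are the orthogonal complement of $\ell$ and the $\gamma_i$ in the span of $\ell,e_1,\dots,e_N$. They have the same chain classes and the same canonical class. So the two embeddings are homologically equivalent.

For the converse, the Milnor fibers are complex subdomains of $X_t$, whose complex structure is a deformation of that of $V$.
\end{proof}

\section{Rational homology balls in Milnor fibers}\label{sec:milnor}

Let $M$ be a Milnor fiber of the singularity $\frac1\Delta(1,\Omega)$, and write $\Delta/(\Delta-\Omega)=[a_1,\dots,a_k]$ as a Hirzebruch--Jung continued fraction. We recall its compactification from PPSU~\cite[Section~3]{PPSU} and Lisca~\cite{Lisca}.

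There is a smooth rational surface $\ov Z$ in which $M$ is the complement of a neighborhood of a chain of rational curves
\begin{equation*}
A=\ell\cup A_1\cup\dots\cup A_k,\qquad \ell^2=1,\quad A_1^2=1-a_1,\quad A_i^2=-a_i\ \ (i\ge2).
\end{equation*}
The chain supports an ample divisor. The linear system $|\ell|$ presents $\ov Z$ as a blow-up of $\CP^2$ away from the line $\ell$. The curve $A_1$ is the strict transform of a line, and $A_2,\dots,A_k$ are exceptional.

Put $\gamma_i=A_1+\dots+A_i-\ell$. The adjunction formula gives $\gamma_i^2+K_{\ov Z}\cdot\gamma_i=0$, and $\gamma_i\cdot\ell=0$, so $\gamma_i=-\epsilon_{P_i}$ for some set $P_i$. No effective class $\epsilon_j$ is orthogonal to an ample divisor, so the $P_i$ cover all indices. Thus $M$ is anchored by the $\gamma_i$.

\begin{theorem}\label{thm:milnor}
Every almost complex embedding of $B$ in $M$ is homologically equivalent to an embedding in $M$ that comes from antiflips.
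\end{theorem}

\begin{proof}
We first show that $\mathcal C\cup\{A_1,\dots,A_k\}$ is an ordered configuration in $H_2(\ov W)$. By Lemma~\ref{lem:diagonal}, $A_1=\ell-e_{P_1'}$. For $i\ge2$ the coordinates of $A_i=\gamma_i-\gamma_{i-1}$ are $0$ or $\pm1$, so adjunction gives $A_i=e_h-e_I$.

Suppose $\mathcal C\cup\{A_2,\dots,A_k\}$ contains a cycle in which the head of each class is a tail of the previous one. Let $D$ be its sum. By Proposition~\ref{prop:order} the cycle contains some $A_i$; take $i$ minimal. Then $\gamma_{i-1}\cdot D=1$. But neither $\gamma_{i-1}$ nor $D$ has a positive coordinate, so $\gamma_{i-1}\cdot D\le0$. Hence there is no such cycle, and the required order exists.

Take a realization $\ov W'$ of this configuration, and form $\ov X\to\ov Y$ as before. The chain $A$ lies in the smooth locus of $\ov X$. The curves contracted in $\ov Y$ are exactly the curves disjoint from $A$.

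The image of $A$ in $\CP^2$ is a union of two lines. So an element of $\operatorname{Hom}(T_{\ov X}(-\log A),\omega_{\ov X})$ restricts to a section of $\Omega^1_{\CP^2}(-1)$ outside finitely many points, and it vanishes. Thus $H^2(\ov X,T_{\ov X}(-\log A))=0$, and there is a $\Q$-Gorenstein smoothing of $\ov X$ that keeps $A$; cf.\ PPSU~\cite[Section~3]{PPSU}.

Let $X$ be the complement of a neighborhood of $A$. By Proposition~\ref{prop:flips}, finitely many flips inside $X$ make the canonical class nef on its compact curves.

It remains to identify $X_t$ with $M$. The linear system $|\ell|$ presents $\ov X_t$ as a blow-up of $\CP^2$. The isometry of Proposition~\ref{prop:flips} matches its total exceptional classes with those of $\ov Z$, and it preserves the components of $A$. So the pairs $(\ov X_t,A)$ and $(\ov Z,A)$ are both built from two lines, with corresponding centers lying on the same components of $A$.

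Each center is either a node of the divisor built so far or moves in an irreducible curve. Hence the pairs built in this way in a given order form a connected smooth family, whose general member does not depend on the order. So the two pairs are deformation equivalent, as in Lisca~\cite{Lisca}, and $X_t$ is diffeomorphic to $M$. Homological equivalence follows as in Theorem~\ref{thm:tree}.
\end{proof}

\section{Applications and examples}\label{sec:applications}

We return to plumbings along trees. Let $\ell$, $\epsilon_j$ and $\gamma_i$ be as in Section~\ref{sub:trees}, and add $n$ further orthogonal basis vectors of square $-1$.

\begin{corollary}\label{cor:finite}
The union $B$ has an almost complex embedding in $V$ if and only if this lattice contains a set $\mathcal C$ with the following properties.
\begin{enumerate}
\item For some order of the basis, $\mathcal C$ is an ordered configuration with the intersection matrix of $C$.
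\item $\mathcal C$ is orthogonal to $\ell$ and to all the $\gamma_i$.
\item The lattice \eqref{eq:lattice} determined by $\mathcal C$ contains no class of square $-1$ orthogonal to $\ell$ and to all the $\gamma_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:order}, Lemmas~\ref{lem:count} and~\ref{lem:smooth}, and \eqref{eq:minimal}. For sufficiency, the construction in Section~\ref{sec:mmp} uses only these three properties.
\end{proof}

There are finitely many candidates for $\mathcal C$, and (3) is a finite check in a definite lattice.

For $b\ge4$, define $d_0=1$, $d_1=b-1$, $c_0=c_1=1$, and
\begin{equation*}
d_{j+1}=(b-2)d_j-d_{j-1},\qquad c_{j+1}=(b-2)c_j-c_{j-1}.
\end{equation*}
Recall that $B_{p,q}\cong B_{p,p-q}$.

\begin{corollary}\label{cor:disk}
The nonempty unions $B$ with an almost complex embedding in $V_{-b}$ are the following.
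\begin{enumerate}
\item For $b=2$ there are none.
\item For $b=3$ there is only $B_{2,1}$.
\item For $b\ge4$ they are $B_{d_j,c_j}$ and $B_{d_j,c_j}\sqcup B_{d_{j+1},c_{j+1}}$, where $j\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tree}. Since $b_2=1$, the surface $X$ contains at most one compact curve. At least one flip occurs, because $X$ is singular and $X^+$ is smooth. After one flip the curve is $K$-positive, so there is exactly one flip. The flipped curve is then a smooth rational curve of positive canonical degree in $X^+$. This excludes $b=2$, and for $b\ge3$ adjunction shows that it is a $(-b)$-curve.

So $X$ is an extremal neighborhood whose flip is a $(-b)$-curve. By HTU~\cite{HTU}, these are given by the Mori sequence with $\delta=b-2$, which is the list above; see also PSU~\cite[Section~2.3]{PSU}. Conversely, each of them gives an almost complex embedding.
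\end{proof}

For example, the balls in $V_{-5}$ are $B_{4,1}$, $B_{11,2}$, $B_{29,5}$, and so on.

\begin{corollary}\label{cor:rp2}
There is a smooth embedding of $B_{2,1}$ in $V$ if and only if $b_v=3$ for some $v\in\Gamma$.
\end{corollary}

\begin{proof}
If $b_v=3$, use $B_{2,1}\subset V_{-3}$.

Conversely, $B_{2,1}$ is not spin and has two spin$^c$ structures, so these are conjugate. Hence every embedding is almost complex. Here $\mathcal C$ is a single class $x$ of square $-4$, and by Lemma~\ref{lem:smooth} there is a single free index. This index occurs in $x$ by \eqref{eq:minimal}. It is not the head, since a free head has only free tails. So $x$ has an anchored head $h$ and two anchored tails $j,j'$, and $S_h=S_j\sqcup S_{j'}$.

Let $v$ be the last vertex with $S_v=S_h$. It has at least two children. Each of $S_j$ and $S_{j'}$ is contained in the set $S$ of one child. So $v$ has exactly two children, that is, $b_v=3$.
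\end{proof}

We end with three examples concerning the statement of Theorem~\ref{main:tree}.

\begin{example}\label{ex:33}
The deformation of $V$ is needed. Let $V$ be the chain of two $(-3)$-spheres. Smoothing their intersection point gives a $(-4)$-curve in a deformation of $V$, and an antiflip gives $B_{3,1}\subset V$.

No embedding of $B_{3,1}$ in $V$ is plainly simple. The chain $[5,2]$ would have to appear after two blow-ups. Both must be on the same $(-3)$-sphere, and the second must also be on the first exceptional sphere. But then the $(-5)$-sphere and the $(-2)$-sphere are disjoint.
\end{example}

\begin{example}\label{ex:A3}
The almost complex condition is needed. Let $V$ be the chain of three $(-2)$-spheres. Tubing the two outer spheres together gives a smooth $(-4)$-sphere. So $B_{p,1}$ embeds smoothly in $V$ for all odd $p$. Since $c_1(V)=0$, no deformation of $V$ contains a $K$-positive curve, and there are no antiflips.
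\end{example}

\begin{example}\label{ex:blowup}
The condition $b_v\ge2$ is needed. Let $\epsilon$ be the exceptional class of $V_{-1}$. The class $-2\epsilon$ is represented by a smooth sphere, namely a conic in $\overline{\CP^2}$. It has square $-4$ and canonical degree $2$, so its neighborhood is an almost complex copy of $V_{-4}$. Hence $B_{p,1}$ has an almost complex embedding in $V_{-1}$ for all odd $p$, although $V_{-1}$ contains no $K$-positive curve.

For $p=3$ the chain is $\{-2e_1-e_2,\ e_2-e_3\}$. This is the first kind of configuration excluded by Proposition~\ref{prop:order}, and $\epsilon$ is the class of square $-1$ found in its proof.
\end{example}

\end{document}
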